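\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{step}{Step}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\inv}{^{-1}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\fie}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\pp}{{\mathbb P}}
\numberwithin{equation}{section}

\title[Automorphisms with a fixed curve\dots]{Automorphisms with a fixed curve of
surfaces of general type with $K^2=8$ and $p_g=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
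\begin{document}

\begin{abstract}
Let $S$ be a minimal complex surface of general type with $K^2=8$ and $p_g=0$.
Pardini proved that if $S$ has an involution with rational quotient, then $S$ is a
free quotient of a product of curves. We prove the same conclusion for every
automorphism $\si\ne 1$ that fixes a curve pointwise, apart from one numerical case
of order 2 and one of order 3. In particular it holds whenever $S/\si$ is rational
or $\si$ has order at least 4. For $\si$ of prime order we list the families that
occur outside the two special cases.

We then show by an explicit construction that the exception of order 3 exists. The
resulting surface contains an elliptic curve of self-intersection $-1$. Thus it is
not a quotient of a product of curves, and it answers the question whether a surface
with these invariants can contain a negative curve.
\smallskip

\noindent 2020 Mathematics Subject Classification: 14J29, 14J50.
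\end{abstract}
\maketitle

\section{Introduction}

A {\em fake quadric} is a minimal complex projective surface of general type with
$K^2=8$ and $p_g=0$. In \cite{pardini} Pardini classified the fake quadrics $S$ with
an involution $\si$ such that $S/\si$ is rational. They are free quotients of
products of curves, and they fall into five types Ia, Ib, Ic, Id, II. Such an
involution always fixes a curve pointwise. Here we keep only this last property, and
we make no assumption on the order of $\si$ or on the quotient.

We say that $(S,\si)$ is {\em of product type} if there are curves $F$, $C$, a finite
group $G$ acting faithfully on both and freely on $F\times C$, and an automorphism
$\tau\ne1$ of $F$ that has fixed points and commutes with $G$, such that
$S=(F\times C)/G$ and $\si$ is induced by $\tau\times Id$. Our first result extends
Theorem 1.1 of \cite{pardini}.

\begin{thm}\label{A}
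Let $S$ be a fake quadric and let $\si$ be an automorphism of $S$ of order $n\ge2$.
Assume that the fixed locus of $\si$ consists of a divisor $R\ne0$ and of $k$
isolated points. Then $(S,\si)$ is of product type, except possibly in the following
two cases:
\begin{itemize}
\item[a)] $n=2$, $k=6$, $R$ is a curve of genus $2$ with $R^2=0$, and $S/\si$ is of
general type;
\item[b)] $n=3$, $k=4$, $R$ is an elliptic curve with $R^2=-1$, and $S/\si$ is a
properly elliptic surface with four singular points of type $A_2$.
\end{itemize}
In particular, $(S,\si)$ is of product type if $S/\si$ is rational or if $n\ge4$.
\end{thm}

The existence of a fixed curve is needed, since D\v{z}ambi\'c and Roulleau \cite{dr}
found automorphisms with finitely many fixed points on fake quadrics that are
irreducible quotients of the bidisk.

The fake quadrics of the form $(F\times C)/G$ were classified by Bauer, Catanese and
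Grunewald \cite{bcg}. Combining their list with Theorem \ref{A}, we extend Theorem
1.2 of \cite{pardini} to all primes. The groups $G(16)$ and $G(32)$ are described in
\S\ref{sezexamples}.

\begin{thm}\label{B}
In the situation of Theorem \ref{A}, assume that $n$ is prime and that we are not in
case a) or b). Then either $n=2$, $S/\si$ is rational and $(S,\si)$ is of one of the
five types of \cite{pardini}, or $(S,\si)$ is of one of the following types:
\begin{itemize}
\item[III:] $n=2$, $S/\si$ is properly elliptic, and $G$ is one of $\Z_2^3$,
$\Z_2^4$, $\Z_2\times D_4$, $G(16)$, $G(32)$;
\item[IV:] $n=3$, $S/\si$ is rational, $G=\Z_3^2$, $g(F)=g(C)=4$;
\item[V:] $n=5$, $S/\si$ is rational, $G=\Z_5^2$, $g(F)=g(C)=6$.
\end{itemize}
Conversely, if one of these groups acts faithfully on $F$ and $C$, and freely on
$F\times C$ with quotient a fake quadric $S$, then $S$ has an automorphism of the
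corresponding type.
\end{thm}

As a consequence we obtain the classification of the cyclic triple planes.

\begin{cor}\label{triple}
A fake quadric has an automorphism of order $3$ with rational quotient if and only if
it is a free quotient of a product of two curves of genus $4$ by $\Z_3^2$.
\end{cor}

In view of Theorem \ref{A}, it is natural to expect that a fixed curve always forces
$(S,\si)$ to be of product type. This is false.

\begin{thm}\label{C}
Case b) of Theorem \ref{A} occurs: there is a fake quadric with an automorphism of
order $3$ that fixes pointwise a smooth elliptic curve of self-intersection $-1$.
This surface is not uniformized by the bidisk, so it is not a free quotient of a
product of curves.
\end{thm}

Whether a fake quadric can contain a curve of negative self-intersection was left
open in \cite[\S6]{ccck}, and the question is restated as Problem 2 in \cite{ckkl}.
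Theorem \ref{C} answers it. Fake quadrics not uniformized by the bidisk were recently
obtained by Szab\'o \cite{szabo} and by Borisov and Rito \cite{br}; our construction
is different from theirs.

Two points are not settled here. Case a) occurs for some pairs of product type
(Remark \ref{casea}), but we do not know whether it occurs for any other pair. Also,
we do not classify the pairs in case b).

The closest earlier result to Theorem \ref{A}, besides \cite{pardini}, is Theorem 4.4
of Dolgachev, Mendes Lopes and Pardini \cite{nodi}. It shows that an involution has
$k=4,6,8,10$ or $12$ isolated fixed points, and it describes the quotient. The values
$k=10,12$ are those treated in \cite{pardini}, while $k=8$ is our type III. The
method of \cite{nodi} rests on the binary code of the nodes of $S/\si$. We use
instead the pull-back of $\Omega^1_{S/\si}$, which in most cases is unstable in the
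sense of Bogomolov and so determines a foliation of $S$. The passage from a fibration
to a product (Lemma \ref{pencil}) follows \cite{pardini}.

Theorem \ref{A} is proved in \S\ref{sezstruttura}. Types III, IV, V are described in
\S\ref{sezexamples}, and \S\ref{sezclassifica} shows that there are no others. The
surface of Theorem \ref{C} is constructed in \S\ref{seznegative}, which can be read
independently.
\bigskip

\noindent{\bf Notation and conventions.} All varieties are complex and projective.
Linear equivalence is written $\sim$, numerical equivalence $\equiv$, and $e(X)$ is
the topological Euler number. A fake quadric has $q=0$, $e=4$, and Picard number
$b_2=2$. The {\em signature} of an action of a finite group on a curve with rational
quotient is the list of the ramification indices over the branch points; exponents
denote repetitions. The group $D_4$ is dihedral of order 8.

\section{Automorphisms with a fixed curve}\label{sezstruttura}

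In this section $S$ is a fake quadric and $K=K_S$. By \cite[Prop.~2.1.1]{miyaoka},
$S$ contains no smooth rational curve; in particular $K$ is ample.

The lattice $\Num(S)$ is unimodular of signature $(1,1)$. If it is even, then
$K\equiv 2A+2A'$ for a basis with $A^2=A'^2=0$ and $AA'=1$. If it is odd, then
$K\equiv 3h_1-h_2$ for an orthogonal basis with $h_1^2=-h_2^2=1$, and the same
relations hold for $A=h_1-h_2$, $A'=(h_1+h_2)/2$. In both cases a divisor $D$ can be
written $D\equiv aA+bA'$ with $a,b\in\frac12\Z$, and
$$D^2=2ab,\qquad KD=2a+2b,\qquad p_a(D)=(a+1)(b+1).$$
We use only these formulas, so we are free to exchange the names of $A$ and $A'$. If
$D^2=0$, then $a$ and $b$ are integers. An irreducible curve with $D^2\ge0$ has
$a,b\ge0$. The next lemma is contained in \cite[\S\S4, 6]{ccck}.

\begin{lem}\label{negative}
There is at most one irreducible curve $\Ga\subset S$ with $\Ga^2<0$. Up to
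exchanging $A$ and $A'$, it satisfies $\Ga\equiv-\frac12A+(2g-1)A'$, where
$g=p_a(\Ga)\ge1$.
\end{lem}
\begin{proof}
We may assume $a<0<b$. Then $(a+1)(b+1)=g\ge1$ gives $a=-\frac12$ and $b=2g-1$. The
intersection number of two distinct such curves would be negative or not an integer.
\end{proof}

From now on $\si$, $n$, $R$, $k$ are as in Theorem \ref{A}, and
$\pi\colon S\to\Si:=S/\si$ is the quotient map. The divisor $R$ is smooth, and near
a point of $R$ there are coordinates in which $\si(x,y)=(x,\zeta y)$, with $\zeta$ a
primitive $n$-th root of 1.

Let $f\colon S\to\pp^1$ be a fibration with general fibre $F$. Since $b_2(S)=2$,
every fibre has the form $m_tF_t$ with $F_t$ reduced and irreducible. We set
$$\Delta:=-2+\sum_t\Big(1-\frac1{m_t}\Big),\qquad
M_f:=f^*K_{\pp^1}+\sum_t(m_t-1)F_t\equiv\Delta F.$$
The line bundle $M_f$ is the saturation of $f^*\Omega^1_{\pp^1}$ in $\Omega^1_S$.

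\begin{lem}\label{pencil}
If $\si^*F\equiv F$, $RF>0$ and $\Delta\,KF=4$, then $(S,\si)$ is of product type.
\end{lem}
\begin{proof}
We have $e(F_t)=-KF_t+\mu_t$, where $\mu_t$ is the sum of the Milnor numbers of the
singular points of $F_t$. Hence $4=e(S)=\Delta\,KF+\sum\mu_t$, and all the $F_t$ are
smooth. As $\Delta>0$, there is a Galois cover $C'\to\pp^1$ with ramification index
$m_t$ over each point $t$. The normalized base change $S'\to C'$ is a smooth
fibration, and $S'\to S$ is \'etale. The class $K_{S'/C'}$ is the pull-back of
$K-\Delta F$, whose square is $8-2\Delta\,KF=0$. So the fibration is isotrivial by
\cite{beauville}. By \cite[\S1]{serrano} we can write $S=(F\times C)/G$, with $G$
faithful on both factors and free on the product, and with $f$ induced by the
projection onto $C$.

The automorphism $\si$ permutes the fibres of $f$. It preserves each of them, because
they all meet $R$. So $\si$ lifts to the normalization $F\times C$ of
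$S\times_{\pp^1}C$, as an automorphism over $C$ that commutes with $G$. Since
$\Aut(F)$ is finite, the lift has the form $\tau\times Id$, and $\tau$ has $RF$ fixed
points.
\end{proof}

Let $D\ne0$ be a sum of distinct components of $R$. The surface $\Si$ is smooth along
$\pi(D)$. Denote by $E_D\subset\Omega^1_S$ the rank 2 bundle that equals
$\pi^*\Omega^1_\Si$ near $D$ and $\Omega^1_S$ away from $D$. In the above coordinates
it is generated by $dx$ and $y^{n-1}dy$. There is an exact sequence
\begin{equation}\label{restriction}
0\to\OO_D(-nD)\to E_D|_D\to\omega_D\to0,
\end{equation}
and $\Omega^1_S/E_D$ has a filtration with quotients $\OO_D(-iD)$, $1\le i\le n-1$.
It follows that $c_1(E_D)=K-(n-1)D$ and that, for every line bundle $M$,
\begin{equation}\label{c2}
c_2(E_D\otimes M\inv)=4-KM+M^2-(n-1)(K+D-M)D.
\end{equation}

We need two theorems of Bogomolov \cite{bogomolov}. First, a line subsheaf of
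$\Omega^1_S$ is not big. Second, a rank 2 bundle $E$ with $c_1^2>4c_2$ has a
saturated line subsheaf $M$ such that $2M-c_1(E)$ has positive square and positive
degree.

We also need the following results of McQuillan and Mendes on a foliation $\FF$ with
reduced singularities on a surface (\cite{mcquillan}, \cite[Ch.~9]{brunella}). If the
canonical bundle $K_\FF$ has numerical dimension 1, then its Kodaira dimension is
$-\infty$ or $1$. If the Kodaira dimension is 1, then $\FF$ is a Riccati foliation, a
turbulent foliation, an elliptic fibration, or an isotrivial fibration of genus
$\ge2$. Only the last case is possible on a surface of general type.

\begin{prop}\label{unstable}
Assume that no component of $D$ has negative self-intersection and that
$$(n-1)\big((n+3)D^2+2KD\big)>8.$$
Then $D^2=0$ and $(S,\si)$ is of product type.
\end{prop}
\begin{proof}
Set $j=n-1$ and $E=E_D$. By (\ref{c2}) the hypothesis says that $c_1(E)^2>4c_2(E)$.
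Let $M\subset E$ be the subsheaf given by Bogomolov's theorem, and write
$$M\equiv aA+bA',\qquad D\equiv rA+r'A',\quad r,r'\ge0.$$
Both coordinates of $2M-K+jD$ are positive; in particular $2a-2+jr>0$. Since $M$ is
not big, we may assume $a\le0$.

The restriction of $M\to E$ to each component $D_i$ of $D$ is nonzero. As
$-nD_i^2\le0\le\deg\omega_{D_i}$, the sequence (\ref{restriction}) gives
$MD_i\le\deg\omega_{D_i}$. Summing over $i$ we get
$$\delta:=(K+D-M)D=(2-b)r+r'(2-a+2r)\ge0.$$
The map $M\to E$ has only isolated zeros, so by (\ref{c2})
$$0\le c_2(E\otimes M\inv)=2a+(2-2a)(2-b)-j\delta.$$
This forces $b\le2$. Substituting the value of $\delta$, we obtain
$$0\le 2a-(2-b)(2a-2+jr)-jr'(2-a+2r).$$
The three summands are $\le0$, so they all vanish. Therefore $M\equiv2A'$ and
$D\equiv rA$.

Now $MD_i>0=D_i^2$, so $M|_{D_i}$ maps nontrivially to $\omega_{D_i}$. Hence also
$M\to\Omega^1_S$ has only isolated zeros. In fact it has none, because
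$c_2(\Omega^1_S\otimes M\inv)=4-KM+M^2=0$. So $M$ is the conormal bundle of a
nonsingular foliation $\FF$, with $K_\FF=K-M\equiv\frac2rD$. This class is nef, of
numerical dimension 1, and it has an effective multiple because $q(S)=0$. By the
results quoted above, $\FF$ is tangent to a fibration $f\colon S\to\pp^1$. Then
$\Delta F\equiv M_f\equiv2A'$. Since $\si$ fixes the classes of $K$ and $D$, it acts
trivially on $\Num(S)$, and Lemma \ref{pencil} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We divide the proof into five steps. We denote by $Y$ the minimal resolution of
$\Si$; one has $p_g(Y)=q(Y)=0$.

\begin{step}\label{shape}
Either $R\equiv rA$ with $r$ a positive integer, or $R$ is an irreducible curve with
$R^2<0$. In both cases $b_2(\Si)=2$ and $k=4+(K+R)R$.
\end{step}
\noindent
A component $D$ of $R$ with $D^2>0$ would have $KD\ge3$ by the index theorem,
contradicting Proposition \ref{unstable}. The components of $R$ are pairwise
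orthogonal in a lattice of signature $(1,1)$, and this gives the two alternatives.
The classes of $K$ and $R$ are independent, so $\si$ acts trivially on $H^2(S,\Q)$.
The Lefschetz formula then gives $k+e(R)=4$.
\medskip

Suppose that $R\equiv rA$. If $(n-1)r\ge3$, then $(S,\si)$ is of product type by
Proposition \ref{unstable}. If $(n,r)=(2,1)$, then $R$ is irreducible of genus 2 and
$k=6$. In this case $\Si$ has only nodes and $\pi^*K_\Si\equiv A+2A'$ is big, so we
are in case a). There remain $(n,r)=(2,2)$ and $(3,1)$, for which
$\pi^*K_\Si=K-(n-1)R\equiv2A'$.

\begin{step}\label{nef}
If $R\equiv rA$ and $(n-1)r=2$, then $K_\Si$ is nef.
\end{step}
\noindent
Otherwise there is an irreducible curve $\Ga$ with $\Ga A'<0$. By Lemma
\ref{negative}, $\Ga$ is $\si$-invariant and $\Ga A'=-\frac12$. Its image $\bar\Ga$
satisfies $\pi^*\bar\Ga=\Ga$, $\bar\Ga^2<0$ and $K_\Si\bar\Ga=-1/n$. This is
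impossible for $n=2$, because then $K_\Si$ is Cartier.

Let $n=3$. Then $\Si$ has 6 singular points, of type $A_2$ or $\frac13(1,1)$, and
$K_Y$ is the pull-back of $K_\Si$ minus $\frac13\sum T_i$, where the $T_i$ are the
exceptional $(-3)$-curves. So the strict transform $\Ga'$ of $\bar\Ga$ is a
$(-1)$-curve with $\Ga'\sum T_i=2$. A curve $T_i$ contributes $(\Ga'T_i)^2/3$ to
$\bar\Ga^2-\Ga'^2$, and an $A_2$ point on $\bar\Ga$ contributes at least $2/3$. As
$\bar\Ga^2<0$, the curve $\Ga'$ meets two of the $T_i$ transversally and no other
exceptional curve. Hence $\bar\Ga^2=-\frac13$, and $\bar\Ga$ contracts to a point of
type $A_2$.

The contracted surface $\Si_1$ has $b_2=1$ and five quotient singularities with local
group of order 3. Its canonical class pulls back to $2A'-\Ga\equiv\frac12A+A'$, so it
is ample. The orbifold Bogomolov--Miyaoka--Yau inequality \cite{kns} gives
$0<K_{\Si_1}^2\le3(3-5\cdot\frac23)$, which is absurd.

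\begin{step}\label{elliptic}
If $R\equiv rA$ and $(n-1)r=2$, then $(S,\si)$ is of product type.
\end{step}
\noindent
By abundance for log terminal surfaces \cite{fujita}, the nef class $K_\Si$ is
semiample. It defines a fibration $\fie\colon\Si\to\pp^1$ whose general fibre $\Phi$
has genus 1. The curve $F=\pi^*\Phi$ is numerically a positive multiple of $A'$. So
it meets every component of $R$, and in particular it is connected. Thus
$f=\fie\circ\pi$ is a fibration, with the same multiplicities $m_t$ as $\fie$.

Locally on $S$ we can write $f-t=u^{m_t}$, where $u$ is a reduced equation of $F_t$,
and $M_f$ is generated by $du$. Near a point of $R$ we can take $u$ to be a function
on $\Si$. So $M_f\subset E_R$, and this inclusion has only isolated zeros. Writing
$M_f\equiv bA'$, we get from (\ref{c2})
$$c_2(E_R\otimes M_f\inv)=(2-b)\big(2-(n-1)r\big)=0.$$
Hence there are no zeros at all. This means that $u$ is part of a coordinate system
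of $\Si$ at each smooth point of $\Si$, and part of a coordinate system of $S$ at
each isolated fixed point.

Choose a cover $C'\to\pp^1$ with ramification index $m_t$ at all points over $t$
whenever $m_t>1$, and otherwise branched only at points where the fibre is smooth.
Let $\Si'\to C'$ be the normalized base change of $\fie$. Along a multiple fibre the
base change is given by $z^{m_t}=u^{m_t}$. Its normalization is the disjoint union of
the sheets $z=\epsilon u$, $\epsilon^{m_t}=1$, each of which is smooth over the
$z$-disc. At an isolated fixed point $\si$ multiplies $u$ by a root of unity
different from 1, so it permutes the sheets freely. Therefore $\Si'\to C'$ is a
smooth family of curves of genus 1, and $K_{\Si'/C'}\equiv0$. But $K_{\Si'/C'}$ is
the pull-back of $K_\Si-\Delta\Phi$. So $\Delta F\equiv2A'$, and Lemma \ref{pencil}
applies.

\begin{step}\label{ruled}
If $R^2<0$ and $n$ is prime, then $n=3$ and $R$ is an elliptic curve with $R^2=-1$.
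\end{step}
\noindent
Write $R\equiv-\frac12A+(2g-1)A'$, so that $k=2g+2\ge4$. Assume first that
$(n-1)(2g-1)>2$. Then $(K-(n-1)R)^2<0$, so $K_\Si$ is not nef. By Lemma
\ref{negative} the only negative curve of $\Si$ is $B:=\pi(R)$, and $K_\Si B>0$. By
the cone theorem there is a fibration $\fie\colon\Si\to\pp^1$ with general fibre
$\pp^1$ and with irreducible fibres.

Let $m\Phi_0$ be a fibre that contains $\nu\ge1$ singular points of $\Si$. The strict
transform $\Ga$ of $\Phi_0$ is the only $(-1)$-curve in the corresponding fibre of
$Y$. It meets at most two other components, so $\nu\le2$. The components of this
fibre, modulo the class of the fibre, span a unimodular lattice $\Lambda$. Those
different from $\Ga$ span a sublattice of index $m$ and discriminant $n^\nu$. Hence
$n^\nu=m^2$, that is, $\nu=2$ and $m=n$. Moreover, $\Phi_0$ is Cartier at neither of
the two points. Otherwise the lattice spanned by the exceptional curves over that
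point would be an orthogonal summand of $\Lambda$.

So $\fie$ has $k/2\ge2$ fibres of this kind, and all other fibres are smooth. Let
$C'\to\pp^1$ be the $\Z_n^{k/2-1}$-cover branched with index $n$ at the corresponding
points, and let $\Si'\to C'$ be the normalized base change. The map $\Si'\to\Si$ is
\'etale over the smooth locus. Since $\Phi_0$ is not Cartier, over each singular point
it is locally the universal cover of the punctured neighbourhood. So $\Si'$ is
smooth. A special fibre of $\Si'\to C'$ is a cyclic cover of $\Phi_0$ totally
ramified at two points and unramified elsewhere, so its Euler number is 2. Therefore
$\Si'$ is a $\pp^1$-bundle, and $K_{\Si'}^2=2e(\Si')$. Dividing by the degree of
$\Si'\to\Si$ we get $K_\Si^2=2\big(4-k(1-\frac1n)\big)$. By Step \ref{shape} this
reads
$$\big(K-(n-1)R\big)^2=2\big(4-(n-1)(K+R)R\big).$$
This simplifies to $(n^2-1)R^2=0$, a contradiction.

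Hence $g=1$ and $n\le3$. If $n=2$, then $K_\Si^2=(K-R)^2/2=5/2$, although $K_\Si$ is
Cartier. So $n=3$.

\begin{step}
If $R^2<0$, then we are in case b).
\end{step}
\noindent
Assume first $n=3$. Then $k=4$, and $\pi^*K_\Si\equiv3A$ is nef because $AR=1$. If
$l$ of the four singular points have type $\frac13(1,1)$, then $K_Y^2=-l/3$ and
$e(Y)=12-l$. Noether's formula gives $l=0$. So the four points are of type $A_2$, and
$Y$ is a minimal properly elliptic surface. This is case b).

Since $p_g(Y)=0$, the elliptic fibration of $Y$ has a multiple fibre $m\Phi_0$. The
curve $B=\pi(R)$ is horizontal, as $K_YB=3$. Since $\pi$ is a cyclic triple cover,
$B$ is divisible by 3 in $\Pic(Y)$ modulo the exceptional curves, and these lie in
fibres. So 3 divides $B\Phi_0$, and $B$ meets the general fibre in at least 6 points.

Finally let $n$ be arbitrary. Applying Steps \ref{shape} and \ref{ruled} to the powers
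of $\si$ of prime order, we see that $n$ is a power of 3. Suppose that 9 divides $n$.
Then $\si^{n/9}$ induces an automorphism of order 3 of $S/\si^{n/3}$ that fixes $B$
pointwise. It preserves the general elliptic fibre and has at least 6 fixed points on
it, which is impossible.
\end{proof}

\section{The examples}\label{sezexamples}

Let $G$ act faithfully on $F$ and $C$ and freely on $F\times C$, and assume that
$S=(F\times C)/G$ is a fake quadric. Then $F/G$ and $C/G$ are rational. By
\cite{bcg}, the group, the signatures and the genera are as in the following table,
up to exchanging the two curves (see also \cite[Table 1]{ccck}).
$$\begin{array}{l|l|l||l|l|l}
G&\text{signatures}&\text{genera}&G&\text{signatures}&\text{genera}\\ \hline
A_5&(2,5^2),\ (3^4)&4,\ 21&\Z_3^2&(3^4),\ (3^4)&4,\ 4\\
A_5&(2^3,3),\ (5^3)&6,\ 13&G(32)&(2^3,4),\ (2^2,4^2)&5,\ 9\\
A_5&(3^2,5),\ (2^5)&5,\ 16&G(16)&(2^2,4^2),\ (2^2,4^2)&5,\ 5\\
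\Z_2\times S_4&(2,4,6),\ (2^6)&3,\ 25&\Z_2\times D_4&(2^3,4),\ (2^6)&3,\ 9\\
S_4&(3,4^2),\ (2^6)&3,\ 13&\Z_2^4&(2^5),\ (2^5)&5,\ 5\\
\Z_5^2&(5^3),\ (5^3)&6,\ 6&\Z_2^3&(2^5),\ (2^6)&3,\ 5
\end{array}$$
Here $G(16)=\Z_2^2\rtimes\Z_4$ and $G(32)=(\Z_2^2\times\Z_2^2)\rtimes\Z_2$. In both
cases the generator of the cyclic group acts by exchanging the two factors.

Let $\tau$ be an automorphism of $F$ of prime order $n$ that commutes with $G$ and has
$N>0$ fixed points, and let $\si$ be induced by $\tau\times Id$. The surface $S/\si$
is fibred over $C/G=\pp^1$ with general fibre $F/\tau$. The divisor $R$ is the image
of the curves $\{x\}\times C$ with $\tau x=x$. We may write $R\equiv rA$ and
$F\equiv(g(F)-1)A'$, so that $N=r(g(F)-1)$. If $h$ is the genus of $F/\tau$, the
Hurwitz formula becomes
\begin{equation}\label{hurwitz}
\big((n-1)r-2\big)\big(g(F)-1\big)=2n(1-h).
\end{equation}
If $h=0$, then $S/\si$ is rational. If $n=2$ and $h=1$, then $S/\si$ has only nodes
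and its canonical class pulls back to $2A'$, so it is properly elliptic.

In the examples below $\tau$ is a central element of $G$. If it lies in the
stabilizers over exactly $l$ branch points, of indices $m_1,\dots,m_l$, then
$N=|G|\sum1/m_i$.
\smallskip

\noindent{\bf Type III:} We need a central involution with $N=2(g(F)-1)$.

For $G=\Z_2^3$ or $\Z_2^4$, let $F$ have signature $(2^5)$. At least three of the
five local monodromies are distinct, so one of them occurs exactly once. We take it
as $\tau$, and we get $N=|G|/2=2(g(F)-1)$.

For $G=\Z_2\times D_4$ or $G(32)$, let $F$ have signature $(2^3,4)$, and let $\tau$ be
the square of the monodromy of order 4. In these groups every square is central. The
element $\tau$ differs from the other three monodromies, because $G$ has $\Z_2^3$ as
a quotient. So $N=|G|/4=2(g(F)-1)$.

The group $G(16)$ has exactly two nontrivial squares, and both are central. One of
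them has fixed points on $C$. So the two monodromies of order 4 on $F$ have the same
square $\tau$. If $\tau$ were one of the other two monodromies, then
$N\ge16>2g(F)+2$. Hence $N=8=2(g(F)-1)$.
\smallskip

\noindent{\bf Type IV:} Let $G=\Z_3^2$. On each curve the stabilizers generate $G$,
and no nontrivial element has fixed points on both curves. So exactly two of the four
subgroups of order 3 have fixed points on $F$. The four monodromies have sum zero, so
each of these subgroups occurs twice. Thus every $\tau\ne1$ in $G$ with a fixed point
on $F$ has $N=6$ and $h=0$.
\smallskip

\noindent{\bf Type V:} Let $G=\Z_5^2$. The three monodromies on $F$ generate distinct
subgroups. Thus every $\tau\ne1$ in $G$ with a fixed point on $F$ has $N=5$ and
$h=0$.

\begin{rem}\label{casea}
Case a) of Theorem \ref{A} occurs with $(S,\si)$ of product type. Let $x,y,z$ be
generators of $A_5$ of orders $2,5,5$ with $xyz=1$. The monodromies $(x,1)$, $(y,0)$,
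$(z,1)$ define an action of $A_5\times\Z_2$ on a curve $F$ of genus $13$. The
subgroup $G=A_5$ has signature $(5^3)$, and the generator $\tau$ of $\Z_2$ has $12$
fixed points. Taking $C$ of signature $(2^3,3)$, we get $(n,r)=(2,1)$.
\end{rem}

\section{The classification}\label{sezclassifica}

\begin{proof}[Proof of Theorem \ref{B}]
The converse statement was proved in \S\ref{sezexamples}, whose notation we keep. By
Theorem \ref{A} the pair $(S,\si)$ is of product type, and $(n,r)\ne(2,1)$. By
(\ref{hurwitz}), either $h=0$, or $h=1$ and $(n,r)=(2,2)$ or $(3,1)$.

\setcounter{step}{0}
\begin{step}
If $h=0$, then $(S,\si)$ is of one of the types of \cite{pardini}, or of type IV or V.
\end{step}
\noindent
For $n=2$ this is Theorem 1.2 of \cite{pardini}. Let $n$ be odd. The first factor in
(\ref{hurwitz}) is even, and $g(F)\ge3$ by the table. So $g(F)=n+1$ and $(n-1)r=4$.
Thus either $n=3$, $g(F)=4$, $N=6$, or $n=5$, $g(F)=6$, $N=5$. By the table $G$ is
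$\Z_n^2$ or $A_5$. The group $A_5$ would act faithfully on $F/\tau=\pp^1$ and
preserve a set of $N$ points, whereas its orbits have at least 12 points. So
$G=\Z_n^2$.

\begin{step}
If $h=1$, then $G$ is a $2$-group.
\end{step}
\noindent
The group $G/(G\cap\langle\tau\rangle)$ acts faithfully on the elliptic curve
$F/\tau$, with rational quotient. So it is metabelian, and its signature is $(2^4)$,
$(3^3)$, $(2,4^2)$ or $(2,3,6)$. This excludes $A_5$, $S_4$, $\Z_2\times S_4$ and
$\Z_5^2$.

Suppose $G=\Z_3^2$. By the description of type IV we have $\tau\notin G$. If $n=2$,
then $G$ acts on $F/\tau$ with signature $(3^3)$, so three subgroups of order 3 have
fixed points on $F/\tau$. They also have fixed points on $F$, while we have seen that
only two subgroups do. If $n=3$, then $G$ permutes the $N=3$ fixed points of $\tau$.
So the stabilizer of one of these points in $G\times\langle\tau\rangle$ is not
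cyclic, which is impossible.

\begin{step}
If $h=1$, then $n=2$, and hence $(S,\si)$ is of type III.
\end{step}
\noindent
Suppose $n=3$. The 2-group $G$ acts faithfully on $F/\tau$ with signature $(2^4)$ or
$(2,4^2)$. A point of $F$ and its image in $F/\tau$ have the same stabilizer in $G$.
The triple cover $F/G\to F/(G\times\langle\tau\rangle)$ is a cyclic cover of $\pp^1$
by $\pp^1$, so it has two branch points. Hence the signature of $G$ on $F$ has at
least 8 entries, or it has at least 5 entries and one of them is 4. No such signature
appears in the table.
\end{proof}

\begin{proof}[Proof of Corollary \ref{triple}]
By Theorems \ref{A} and \ref{B} it suffices to show that $\Si$ is not rational when
$\si$ has order 3 and finitely many fixed points. We argue as in \cite{dr}. Since
$\si$ has odd order and fixes $K$, it acts trivially on $H^2(S,\Q)$. So it has 4
fixed points. Suppose that $l$ of them give singularities of type $\frac13(1,1)$. The
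real part of the holomorphic Lefschetz formula reads $1=l/6+(4-l)/3$, whence $l=2$.
Then $K_Y^2=\frac83-\frac23>0$. Moreover $K_Y$ has positive intersection with the
pull-back of the ample class $K_\Si$. So $Y$ is of general type.
\end{proof}

\section{A fake quadric with a negative curve}\label{seznegative}

We prove Theorem \ref{C} by reversing the description of case b). We construct a
properly elliptic surface with four fibres of type $I_3$ and three double fibres,
containing an elliptic curve of self-intersection $-3$, and we take a triple cover.
Triple covers of elliptic surfaces with four $I_3$ fibres also appear in Keum's
construction of a fake projective plane \cite{keum}.

Fix $\theta$ and $c$ with $\theta^2=-3$ and $c^2=\theta$. Consider the polynomials
\begin{align*}
P(s)&=s^4+s^2+\theta,\\
Q(x)&=2(1-\theta)(x^4+\theta)+\tfrac12(25-63\theta)x^2,\\
U(s,x)&=-(4+5\theta)(s^3x+\theta)-(8+3\theta)s(s+x),\\
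V(s,x)&=2(sx^3+\theta)+\tfrac12(11-3\theta)x(s+x),
\end{align*}
regarded as forms on $\pp^1\times\pp^1$ of bidegrees $(4,0)$, $(0,4)$, $(3,1)$,
$(1,3)$. Let $\F_2$ be the Hirzebruch surface over the $x$-line. We use fibre
coordinates $(w:w_0)$ such that $w/w_0$ has weight 2 and $\{w_0=0\}$ is the negative
section. Define $Z\subset\pp^1\times\F_2$ by
\begin{equation}\label{Z}
P\,(w^2+Qw_0^2)=2Uw_0\big((x-s)w+Vw_0\big).
\end{equation}
This is a divisor of class $\OO(4)\boxtimes\omega_{\F_2}\inv$. So $\omega_Z$ is the
pull-back of $\OO(2)$ from the $s$-line, $h^0(\omega_Z)=3$ and $h^1(\OO_Z)=0$.

The group $H=\Z_2^2$ acts on $\pp^1\times\F_2$. In the chart $w_0=1$ its generators
are
$$(s,x,w)\mapsto(-s,-x,-w),\qquad (s,x,w)\mapsto(c/s,\,c/x,\,-cw/x^2).$$
They multiply equation (\ref{Z}) by $1$ and by $\theta^2/(sx)^4$, so $H$ acts on $Z$.

Set $w_0=1$ and $z=Pw-(x-s)U$. The fibre of $Z$ over a point $s$ with $P(s)\ne0$ is
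the curve $z^2=q(s,x)$, where
$$q=(x-s)^2U^2+2PUV-P^2Q=q_4x^4+q_3x^3+q_2x^2+q_1x+q_0.$$
Explicitly,
\begin{align*}
q_4&=-18(1+\theta)s^8-(111-12\theta)s^6-(12-74\theta)s^4+(61+12\theta)s^2+6(1-\theta),\\
q_3&=-(3+135\theta)s^7-(150+184\theta)s^5-(130+264\theta)s^3-(237+81\theta)s,\\
q_2&=\tfrac12(57\theta-321)(s^4+\theta)^2-(318+102\theta)(s^4+\theta)s^2+\tfrac12(807+543\theta)s^4,\\
q_1&=-(81-79\theta)s^7-(130+264\theta)s^5+(552-150\theta)s^3+(9+405\theta)s,\\
q_0&=-(6+2\theta)s^8+(61+12\theta)s^6-(222+12\theta)s^4+(333-36\theta)s^2-54(3-\theta).
\end{align*}
The classical invariants of the binary quartic $q$ are
\begin{align*}
I&=12q_4q_0-3q_3q_1+q_2^2,\\
J&=72q_4q_2q_0+9q_3q_2q_1-27q_4q_1^2-27q_3^2q_0-2q_2^3.
\end{align*}
Put $T=\frac12(21+\theta)(s^4+\theta)-\frac12(3+\theta)s^2$ and
$\ga=\frac{243}2(1-\theta)$. Expanding, one finds
\begin{equation}\label{hesse}
I=T(T^3+8\ga P^3),\qquad J=-2(T^6-20\ga T^3P^3-8\ga^2P^6),
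\end{equation}
and therefore
$$4I^3-J^2=256\,\ga\,P^3(T^3-\ga P^3)^3.$$
These are the invariants of the Hesse pencil; the coefficients of $P,Q,U,V$ were
chosen so as to obtain them.

\begin{proof}[Proof of Theorem \ref{C}]
The proof consists of six steps.

\setcounter{step}{0}
\begin{step}\label{fibres}
The minimal resolution $\tilde Z$ of $Z$ is an elliptic surface with $16$ singular
fibres, all of type $I_3$. The surface $Z$ is smooth along the four fibres over
$P=0$. The group $H$ acts freely on $Z$, and it permutes the singular fibres freely.
\end{step}
\noindent
The forms $T$ and $P$ are independent linear combinations of $s^4+\theta$ and $s^2$.
So $T/P$ is the quotient map of the $s$-line by $H$. At the points with nontrivial
stabilizer, namely $s=0,\infty$ and $s^2=\pm c$, it takes finite values in $\Q(c)$.
The norm of $\ga$ from $\Q(c)$ to $\Q$ is $3^{20}$, so $\ga$ is not a cube in
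$\Q(c)$. Hence $P(T^3-\ga P^3)$ has 16 distinct zeros, which form four free orbits.
By (\ref{hesse}), $I$ vanishes at none of them.

At a zero of $T^3-\ga P^3$ the quartic $q$ has no triple root, because $I\ne0$. So
the fibre has only nodes. At a zero $s$ of $P$ we have $U(s,s)=-(12+\theta)s^2\ne0$
and $V(s,s)=(9-3\theta)s^2\ne0$. So the fibre is a triangle, whose sides are the
smooth rational curves
$$E_0=\{(x-s)w+Vw_0=0\},\qquad E_1=\{w_0=0\},\qquad E_2=\{U=0\}.$$
Thus all fibres have at most nodes, and the singular points of $Z$ are of type $A$.
The $j$-invariant is a constant multiple of $I^3/(4I^3-J^2)$, and it has poles of
order 3. So the singular fibres of $\tilde Z$ are of type $I_3$. In particular $Z$ is
smooth along the triangles.

An involution in $H$ has finitely many fixed points on $\pp^1\times\F_2$, and they
lie over points of the $s$-line where the fibre of $Z$ is smooth. Those with $w_0=0$
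are not on $Z$, since $P\ne0$ there. At the others the involution acts as $-1$ on the
tangent space, and $Z$ has an invariant local equation. So $Z$ would be singular at
such a point if it contained it. Hence the action is free.

\begin{step}\label{cusps}
The twelve fibres of $Z$ over $T^3=\ga P^3$ are irreducible. Hence each of them
contains exactly one singular point of $Z$, of type $A_2$.
\end{step}
\noindent
If such a fibre is reducible, then $q(s,x)$ is a square in $x$, and so
$\delta:=q_4q_1^2-q_3^2q_0$ vanishes at $s$. As $\ga$ is not a cube in $\Q(\theta)$,
the twelve values of $s$ are permuted transitively by $H$ together with the Galois
group of $\overline{\Q}$ over $\Q(\theta)$. So all twelve fibres would be reducible,
and $T^3-\ga P^3$ would divide $\delta$ in $\Q(\theta)[s]$.

We reduce modulo the prime ideal $(523,\theta-121)$. At $s=0$ the polynomial
$T^3-\ga P^3$ has the value $\frac32\theta^3(675+191\theta)$, which does not reduce
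to zero. At $s=1$ it has the value $-\frac{27}2(673+297\theta)$, which does. By
Gauss's lemma, $\delta(1)$ would reduce to zero as well. But at $s=1$ the
coefficients $(q_4,q_3,q_1,q_0)$ reduce to $(-11,201,-71,-152)$, so $\delta(1)$
reduces to $-127\ne0$.

\begin{step}\label{curve}
The equations
$$w^2+Qw_0^2=0,\qquad (x-s)w+Vw_0=0$$
define a smooth $H$-invariant elliptic curve $\tilde B\subset Z$, of degree $6$ over
the $s$-line. It is disjoint from the singular points of $Z$ and from the curves
$E_1$, $E_2$.
\end{step}
\noindent
The quartic $Q$ has distinct roots, because $\theta$ is not a square in $\Q(\theta)$.
So the first equation defines a smooth elliptic curve $\mathcal E\subset\F_2$,
disjoint from $\{w_0=0\}$. The second equation is linear in $s$, and it defines a
pencil of degree 6 on $\mathcal E$.

We claim that this pencil has no base point. At a base point, taking $s=x$ gives
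$V(x,x)=0$, so $x\ne0,\infty$. The vanishing of the coefficient of $s$ gives
$w=2x^3+\frac12(11-3\theta)x$. Reducing modulo $V(x,x)$ we then find
$w^2+Q=(34-38\theta)x^2\ne0$, a contradiction.

So the scheme $\tilde B$ is the graph of a morphism $\mathcal E\to\pp^1$ of degree 6.
Where $P\ne0$, the smooth curve $\tilde B$ is cut out on $Z$ by the second equation
alone, so $Z$ is smooth along it. Clearly $\tilde B$ does not meet $E_1$. At a point
of $\tilde B\cap E_2$ both sides of (\ref{Z}) would vanish to second order, contrary
to Step \ref{fibres}.
\medskip

Set $Y=\tilde Z/H$. This is a smooth surface with $K_Y$ nef, $K_Y^2=0$, $\chi=1$ and
$p_g=q=0$. Thus $e(Y)=12$ and $\Num(Y)$ has rank 10. The surface $\tilde Z$ is simply
connected, being an elliptic surface over $\pp^1$ with $\chi>0$ and without multiple
fibres. So the torsion subgroup of $\Pic(Y)$ is $\Z_2^2$.

The curve $B=\tilde B/H$ is smooth and elliptic. Since $K_{\tilde Z}\tilde B=12$, we
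have $K_YB=3$ and $B^2=-3$. The surface $Y$ contains four disjoint $A_2$
configurations $C_i+C_i'$, all disjoint from $B$. For $i=1,2,3$ they come from the
singular points of $Z$, while $C_4$ and $C_4'$ are the images of $E_1$ and $E_2$. We
put $v_i=C_i+2C_i'$, so that $v_i^2=-6$.

\begin{step}\label{divisible}
After possibly exchanging $C_i$ and $C_i'$ for some $i\le3$, the divisor
$B+v_1+v_2+v_3+v_4$ is divisible by $3$ in $\Pic(Y)$.
\end{step}
\noindent
Let $\mathbf E_j$ be the sum of the four curves $E_j$, and let $\OO(a,b)$ denote the
pull-back to $\tilde Z$ of the line bundle of bidegree $(a,b)$ on $\pp^1\times\pp^1$.
The divisors of $(x-s)w+Vw_0$ and of $w_0$ are $\tilde B+\mathbf E_0$ and
$\mathbf E_1$. Hence
$$\tilde B+\mathbf E_0-\mathbf E_1\sim\OO(1,3),\qquad
\mathbf E_0+\mathbf E_1+\mathbf E_2\sim\OO(4,0).$$
So $\tilde B-2\mathbf E_1-\mathbf E_2\sim\OO(-3,3)$. Pushing forward to $Y$, we see
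that $4(B-2C_4-C_4')$ is divisible by 3. Therefore $B+v_4\sim3L$ for some $L$.

Next we use the ternary analogue of the code argument of \cite{nodi}. The
intersection form on $\Num(Y)\otimes\F_3\cong\F_3^{10}$ is nondegenerate. If the eight
curves $C_i,C_i'$ were independent in this space, their orthogonal complement would
have dimension 2, and yet it would contain the four independent vectors $v_i$. So
there is a nontrivial relation modulo 3 among the eight curves. A relation is
orthogonal to all of them modulo 3, so it has the form $\sum a_iv_i\in3\Num(Y)$ with
$a_i\in\{0,\pm1\}$.

We have $Lv_4=-2$ and $Lv_i=0$ for $i\le3$, so $a_4=0$. Since 9 divides
$(\sum a_iv_i)^2=-6\sum a_i^2$, none of $a_1,a_2,a_3$ is zero. Exchanging $C_i$ and
$C_i'$ changes the sign of $v_i$ modulo 3, so we may assume $a_1=a_2=a_3=1$. As
$\Pic(Y)$ has no 3-torsion, $v_1+v_2+v_3$ is divisible by 3 in $\Pic(Y)$.
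\medskip

Let $Y\to\Si$ be the contraction of the four $A_2$ configurations, so that $e(\Si)=4$
and $b_2(\Si)=2$. By Step \ref{divisible} there is a cyclic triple cover
$\pi\colon S\to\Si$, with $S$ normal, totally branched over $B$ and over the four
singular points and \'etale elsewhere. Let $\si$ generate its Galois group, and write
$\pi^*B=3R$. Then $R$ is a smooth elliptic curve, fixed pointwise by $\si$, and
$R^2=B^2/3=-1$.

\begin{step}
The surface $S$ is smooth and minimal of general type, with $K_S^2=8$ and
$\chi(S)=1$.
\end{step}
\noindent
Near an $A_2$ point the cover restricts to the universal cover of the punctured
neighbourhood, so $S$ is smooth. We have $K_S\equiv\pi^*(K_\Si+\frac23B)$. This class
is nef, because $K_\Si$ is nef and $(K_\Si+\frac23B)B=1$. Moreover
$$K_S^2=3\Big(\frac43K_\Si B+\frac49B^2\Big)=8,\qquad
e(S)=3e(\Si)-2\big(e(B)+4\big)=4.$$

\begin{step}
One has $p_g(S)=q(S)=0$.
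\end{step}
\noindent
Suppose that $q(S)>0$. Since $q(Y)=0$, we have $H^0(\Omega^1_S)=W_1\oplus W_2$, where
$W_1$ and $W_2$ are the eigenspaces of $\si$ for the two primitive cube roots of 1.
Since $p_g(Y)=0$, we have $W_1\wedge W_2=0$. If both spaces are nonzero, then the
Albanese image of $S$ is a curve. Otherwise $\si$ acts on the Albanese variety as a
scalar. In this case the Albanese variety is equivariantly a power of the elliptic
curve with $j=0$, and we project onto one factor.

In either case there is an equivariant morphism of $S$ onto a curve on which $\si$
acts nontrivially. This morphism contracts $R$. So it induces a morphism of $\Si$ onto
a curve that contracts $B$. The class of a fibre is then isotropic and orthogonal to
$B$. This is impossible, because $B^2<0$ and $b_2(\Si)=2$.
\medskip

Thus $S$ is a fake quadric, and $(S,\si)$ is as in case b). A nonconstant holomorphic
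map from the complex line to the bidisk does not exist, so the presence of the
elliptic curve $R$ shows that $S$ is not uniformized by the bidisk.
\end{proof}

\end{document}
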